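\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Traces and Simple Closed Geodesics in Hyperbolic 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Adams, Hass and Scott that a complete
non-elementary orientable hyperbolic 3-manifold has a simple closed geodesic,
unless its group is the Fuchsian group of the thrice-punctured sphere. If there
is no such geodesic, a cut and paste argument shows that all traces are
integers congruent to $2$ modulo $4$, and four traces then determine the group.
No finiteness hypothesis is needed.
\end{abstract}

\section{Introduction}

When does a Riemannian manifold have a closed geodesic without
self-intersections? If the manifold is closed and not simply connected, an
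essential loop of least length is one. Without compactness this argument fails,
and so can its conclusion: every closed geodesic on the hyperbolic
thrice-punctured sphere crosses itself. Adams, Hass and Scott \cite{AHS} proved
that the group of this surface gives the only non-elementary example among
complete orientable hyperbolic 3-manifolds. Their theorem allows infinitely
generated fundamental groups. In this paper we give a simpler proof of it, in
the same generality.

Under extra hypotheses much more is known. Chinburg and Reid \cite{CR} found
closed hyperbolic 3-manifolds with no self-intersecting closed geodesic.
Infinitely many simple closed geodesics were obtained by Kuhlmann \cite{Ku} for
cusped orientable 3-manifolds of finite volume, by Xia \cite{X} for
non-elementary 3-manifolds with a virtually rank two cusp, by Luo and
Markovi\'c \cite{LM} for closed hyperbolic manifolds, and by Han and Yang
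\cite{HY} for hyperbolic manifolds of finite volume and dimension at least
three. These results do not cover the general case, for which the only earlier
proof we know is that of \cite{AHS}.

Throughout, $M=H^3/\Gamma$, where $\Gamma$ is a discrete torsion-free subgroup
of $PSL(2,\mathbb C)$. Each non-trivial element of $\Gamma$ is parabolic or
loxodromic, and loxodromic elements exist exactly when $\Gamma$ has at least two
limit points. We write $l(g)=\inf_x d(x,gx)$, and $[x,y]$ for the geodesic
segment from $x$ to $y$. The trace of an isometry is defined only up to sign,
but it makes sense to ask whether it lies in the set $T=2+4\mathbb Z$, since
$T=-T$. We write $\Gamma(2)$ for the image in $PSL(2,\mathbb C)$ of the group of
matrices in $SL(2,\mathbb Z)$ congruent to the identity modulo $2$. Classically,
$\Gamma(2)$ is generated by $z\mapsto z+2$ and $z\mapsto z/(2z+1)$, and
$H^2/\Gamma(2)$ is the thrice-punctured sphere with its unique complete
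hyperbolic metric of finite area; see \cite[16.18--16.20]{R}.

Our starting point is taken from \cite{AHS}. One chooses a nearly shortest
geodesic within a suitable class, cuts it at a crossing into loops $a$ and $b$,
and compares $ab$ with $a$, $b$ and $ab^{-1}$. In \cite{AHS} the class consists
of the screw motions, that is, the elements with non-real trace. That proof uses
a case analysis of half-turn axes, the fact that a non-elementary group without
screw motions is Fuchsian, and the corresponding theorem for surfaces. When
there is no shortest screw motion, it also uses the Margulis lemma and estimates
on cusps and crossing angles.

We use instead the elements whose trace is not in $T$. The identity
\begin{equation}\label{trace}
\tr(ab)=\tr(a)\tr(b)-\tr(ab^{-1}),\qquad a,b\in SL(2,\mathbb C),
\end{equation}
replaces the half-turns. Because $T$ is so much smaller than $\mathbb R$, we can
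then read off the matrices of $\Gamma$ directly, and neither the Fuchsian groups
nor the elementary groups with two limit points need separate treatment. A
single compactness argument replaces the estimates, whether or not a shortest
geodesic exists. The tools are all old. The identity (\ref{trace}) goes back to
Vogt and Fricke, and is routinely used to resolve crossings of curves on
surfaces; see \cite{G,L}. The use of J\o rgensen's inequality to control limits
comes from \cite{J}. The normal form in Lemma~\ref{recognize} is the familiar one
for thrice-punctured spheres \cite{A}, and recovering a matrix from four traces
is a standard device for arithmetic groups \cite[Chapter 3]{MR}.

\section{Crossings and traces}

This section contains two lemmas. The first cuts a non-simple geodesic into
shorter pieces, and the second recognizes $\Gamma(2)$ from its traces.

We need one fact about discreteness. For $g,h\in PSL(2,\mathbb C)$, put
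\[
J(g,h)=|\tr^2(g)-4|+|\tr(ghg^{-1}h^{-1})-2|.
\]
This function is continuous and invariant under simultaneous conjugation, and
$J(1,h)=0$. J\o rgensen's inequality (\cite{J}, or \cite[Theorem 5.4.1]{B})
states that $J(g,h)\geq 1$ if $g$ and $h$ generate a non-elementary discrete
group. It follows that
\begin{equation}\label{jorg}
J(a^m,b)\geq 1\quad\mbox{for all $m\geq 1$ and all non-commuting $a,b\in\Gamma$.}
\end{equation}
Indeed, the non-trivial elements of an elementary subgroup of $\Gamma$ all have
the same fixed points at infinity \cite[Section 5.1]{B}. So if
$\langle a^m,b\rangle$ were elementary, then $a$, $a^m$ and $b$ would have the
same fixed points, and $a$ would commute with $b$.

\begin{lem}\label{cut}
Let $X$ be a non-empty set of loxodromic elements of $\Gamma$, none of whose
axes projects to a simple closed geodesic, and let $I=\inf\{l(c):c\in X\}$. Then
there are non-commuting $a,b\in\Gamma$ such that $ab\in X$, while $l(a)$, $l(b)$
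and $l(ab^{-1})$ are all less than $I$. In particular, none of $a$, $b$,
$ab^{-1}$ lies in $X$.
\end{lem}

\noindent{\bf Proof:} Let $c\in X$ have axis $A$. Since the projection of $A$ is
not simple, there are $x\in A$ and $a\in\Gamma$ with $ax\in A$ and $aA\neq A$.
Replacing $a$ by a suitable $c^ka$, we may assume that $ax\in[x,cx]$. Put
$b=a^{-1}c$. As $a$ does not preserve $A$, it does not commute with $c=ab$, and
hence does not commute with $b$. Applying $a^{-1}$ to the segment $[x,cx]$ gives
\begin{equation}\label{between}
x\in[a^{-1}x,bx],\qquad d(x,ax)+d(x,bx)=l(c).
\end{equation}
Since $ab^{-1}$ sends $bx$ to $ax$, we also have
\begin{equation}\label{bounds}
l(a)\leq d(x,ax),\qquad l(b)\leq d(x,bx),\qquad l(ab^{-1})\leq d(ax,bx).
\end{equation}

Do this for a sequence $c_n\in X$ with $l(c_n)\to I$, obtaining $a_n$, $b_n$ and
$x_n$. Fix $o\in H^3$, and choose $f_n\in PSL(2,\mathbb C)$ with $f_nx_n=o$. By
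(\ref{between}), the isometries $f_na_nf_n^{-1}$ and $f_nb_nf_n^{-1}$ move $o$ a
bounded distance. After passing to a subsequence, they converge to isometries
$\alpha$ and $\beta$, and (\ref{between}) becomes
\begin{equation}\label{limit}
o\in[\alpha^{-1}o,\beta o],\qquad d(o,\alpha o)+d(o,\beta o)=I.
\end{equation}

By (\ref{jorg}) and continuity, $J(\alpha^m,\beta)\geq 1$ for every $m\geq 1$.
Thus the positive powers of $\alpha$ stay away from the identity. The positive
powers of a rotation come arbitrarily close to the identity, so $\alpha$ fixes
no point of $H^3$. In the same way, $\beta$ fixes no point of $H^3$.

The two distances in (\ref{limit}) are therefore positive, so each is less than
$I$. We claim that $d(\alpha o,\beta o)<I$ as well. Otherwise equality holds in
the triangle inequality, and $o\in[\alpha o,\beta o]$. Then $\alpha o$ and
$\alpha^{-1}o$ both lie on the ray from $o$ pointing away from $\beta o$. They
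are equally far from $o$, so they coincide. Hence $\alpha$ interchanges $o$ and
$\alpha o$ and fixes their midpoint, which is impossible.

So for large $n$ the three distances in (\ref{bounds}), formed with $a_n$, $b_n$
and $x_n$, are less than $I$. The pair $a_n,b_n$ is then as required.
\hfill$\square$

\begin{lem}\label{recognize}
Suppose that every element of $\Gamma$ has trace in $T$, and that there are
non-commuting $a,b\in\Gamma$ such that none of $a$, $b$, $ab^{-1}$ is
loxodromic. Then $\Gamma$ is conjugate to $\Gamma(2)$.
\end{lem}

\noindent{\bf Proof:} As $a$ and $b$ do not commute, they are parabolics with
different fixed points. After conjugating $\Gamma$, we can represent them by
\[
a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad t\neq 0.
\]
Then $2-2t=\tr(ab^{-1})=\pm2$, so $t=2$. Thus $a$ and $b$ generate $\Gamma(2)$.

Now let $g=\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)\in
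SL(2,\mathbb C)$ represent any element of $\Gamma$. We have
\[
\tr(ag)=\tr(g)+2r,\quad \tr(bg)=\tr(g)+2q,\quad \tr(abg)=\tr(g)+2q+2r+4p.
\]
Any two of these four traces differ by a multiple of $4$. Hence $q$ and $r$ are
even integers and $p$ is an integer. So $s=\tr(g)-p$ is an integer too, and
$ps=1+qr$ shows that $p$ and $s$ are odd. Thus $g$ represents an element of
$\Gamma(2)$, and $\Gamma=\Gamma(2)$.
\hfill$\square$

\section{The Main Result}

Two applications of Lemma~\ref{cut} will supply the two hypotheses of
Lemma~\ref{recognize}.

\begin{thm}[Adams, Hass and Scott]\label{main}
A complete orientable hyperbolic 3-manifold $M=H^3/\Gamma$ satisfies one, and
only one, of the following conditions.
\begin{enumerate}
\item $M$ contains a simple closed geodesic.
\item $\Gamma$ is conjugate to $\Gamma(2)$, the Fuchsian group of the
thrice-punctured sphere.
\item $\Gamma$ is elementary, with at most one limit point.
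\end{enumerate}
\end{thm}

\noindent{\bf Proof:} Suppose that conditions 1 and 3 fail. Then $\Gamma$ has
loxodromic elements, and Lemma~\ref{cut} applies to every non-empty set of them.

Let $X$ be the set of elements of $\Gamma$ whose trace is not in $T$. These are
loxodromic, because $\pm2\in T$. If $X$ is non-empty, Lemma~\ref{cut} gives $a$
and $b$ such that $a$, $b$ and $ab^{-1}$ have trace in $T$, but $ab$ does not.
This contradicts (\ref{trace}), as $2\cdot2-2\equiv2\pmod 4$. So every element
of $\Gamma$ has trace in $T$.

Now apply Lemma~\ref{cut} to the set of all loxodromic elements of $\Gamma$. It
gives non-commuting $a$ and $b$ such that none of $a$, $b$, $ab^{-1}$ is
loxodromic. By Lemma~\ref{recognize}, condition 2 holds.

It remains to see that the conditions exclude one another. Conditions 1 and 2
each imply that $\Gamma$ has a loxodromic element, so each excludes condition 3.
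If $\Gamma=\Gamma(2)$, then all axes lie in the invariant plane $H^2$, so all
closed geodesics of $M$ lie in the thrice-punctured sphere $H^2/\Gamma(2)$. A
simple closed curve on this surface bounds a disk with at most one puncture. It
therefore represents a trivial or parabolic element, and is not a geodesic.
\hfill$\square$

\medskip

The argument also yields the refinement noted at the end of \cite{AHS}. Suppose
that $\Gamma$ contains screw motions, and let $I$ be the infimum of their
translation lengths. Then there is an $\epsilon>0$ such that the axis of every
screw motion $c\in\Gamma$ with $l(c)<I+\epsilon$ projects to a simple closed
geodesic. If not, the screw motions with non-simple geodesics would form a set
$X$ with the same infimum $I$. Lemma~\ref{cut} would then give a screw motion
$ab$ for which $a$, $b$ and $ab^{-1}$ all have real trace, contrary to
(\ref{trace}).

\end{document}
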